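# A logarithmic mean test for the transience of stable-like Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Markov chains on the real line whose jump from $x$ is symmetric and has a density of order $|y|^{-\alpha(x)-1}$ at infinity. We prove that such a chain is transient whenever

$$\limsup_{R\to\infty}\frac1{\ln R}\int_1^R\max\{\alpha(x),\alpha(-x)\}\,\frac{dx}{x}<1 .$$

The index $\alpha$ is any Borel function bounded away from $0$ and $2$, and it may cross the critical value $1$ in an arbitrary way. For even indices of oscillation less than one, the test is optimal, up to its borderline case, among all tests that use only the distribution of the values of $\alpha$. We also show that the maximum cannot be replaced by the arithmetic mean, although that is the correct rule for step functions.

## 1. Introduction

A random walk on $\mathbb R$ with symmetric $\alpha$-stable steps is recurrent for $\alpha\ge1$ and transient for $\alpha<1$. Sandrić [12] let the index depend on the position of the walker. He considered the *stable-like chain* $\{X_n\}_{n\ge0}$ with transition kernel

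$$p(x,dy)=f_x(y-x)\,dy,\qquad f_x(y)\sim c(x)|y|^{-\alpha(x)-1}\quad(|y|\to\infty),$$

and asked how its type can be read off from an arbitrary function $\alpha$.

For symmetric jumps, the explicit answers in the literature are of three kinds, each under its own technical hypotheses.

- If $\liminf_{|x|\to\infty}\alpha(x)>1$ the chain is recurrent, and if $\limsup_{|x|\to\infty}\alpha(x)<1$ it is transient [12, 14]. The Chung–Fuchs type conditions for continuous-time processes [15, 16] also depend on the extreme values of $\alpha$.
- If $\alpha$ equals $\alpha_\pm$ on the two half-lines, recurrence holds exactly when $\alpha_++\alpha_-\ge2$ [2, 7, 9, 11, 13].
- If the jump law is periodic in $x$ and $\alpha$ attains its minimum on a set of positive measure, recurrence holds exactly when $\min\alpha\ge1$ [3, 13].

None of these applies to an index that keeps crossing $1$ without being periodic. An example is the index equal to $0.5$ when $\lfloor\ln|x|\rfloor$ is even and to $1.4$ otherwise. We give a test that requires no structure or regularity of $\alpha$. It shows that this example is transient, and so is every even index that takes the same two values in the same logarithmic proportions.

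We work under the following conditions.

**(A1)** The map $(x,y)\mapsto f_x(y)$ is Borel, and each $f_x$ is an even probability density.

**(A2)** The functions $\alpha$ and $c$ are Borel, $0<\inf\alpha\le\sup\alpha<2$, and $\inf c>0$.

**(A3)** There are $\delta_0,C_0,y_0>0$ such that, for all $x$ and all $|y|\ge y_0$,
$$\Big|f_x(y)\frac{|y|^{\alpha(x)+1}}{c(x)}-1\Big|\le C_0|y|^{-\delta_0}.$$

**Remark 1.1.** These conditions are stronger than (C1)–(C5) of [12]: they require symmetry, uniform bounds and a power rate. A rate of this kind is also used in [5, 9]. They impose no continuity in $x$. Every Borel $\alpha$ bounded away from $0$ and $2$ is allowed, for instance with exactly $\alpha(x)$-stable jumps (Section 5).

**Definition 1.2.** A Lebesgue irreducible chain is *recurrent* if $\sum_np^n(x,B)=\infty$ for all $x$ and all $B$ of positive Lebesgue measure. It is *transient* if $\mathbb R$ is a countable union of sets $B$ with $\sup_x\sum_np^n(x,B)<\infty$.

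Our main result is the following.

**Theorem 1.3.** *Assume* (A1)–(A3). *The chain is transient if*
$$\limsup_{R\to\infty}\frac1{\ln R}\int_1^R\big(\alpha(x)\vee\alpha(-x)\big)\frac{dx}{x}<1. \tag{1.1}$$

We prove a stronger form, in which $\alpha$ is first replaced by its local lower envelope. Let $\lambda$ be Lebesgue measure. For $h,\theta\in(0,1)$ and $x\neq0$ put

$$q_{h,\theta}(x)=\min\Big\{t:\ \lambda\big(\{\alpha\le t\}\cap[x-h|x|,\,x+h|x|]\big)\ge2\theta h|x|\Big\},$$

and let $a_{h,\theta}(x)=q_{h,\theta}(x)\vee q_{h,\theta}(-x)$. The level sets $\{q_{h,\theta}\le t\}$ are closed in $\mathbb R\setminus\{0\}$, so these functions are Borel. Define

$$\bar\alpha=\inf_{\theta}\ \liminf_{h\to0}\ \limsup_{R\to\infty}\ \frac1{\ln R}\int_1^Ra_{h,\theta}(x)\,\frac{dx}{x}.$$

We check in Section 5 that $\bar\alpha$ is at most the left side of (1.1). Theorem 1.3 therefore follows from the next result.

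**Theorem 1.4.** *Assume* (A1)–(A3). *If $\bar\alpha<1$, the chain is transient. Moreover, for every bounded Borel set $B$ and every $\eta>0$ there is a constant $C$ such that*
$$\sum_{n\ge0}p^n(x,B)\le C(1+|x|)^{\bar\alpha-1+\eta},\qquad x\in\mathbb R .$$

**Corollary 1.5.** *Assume* (A1)–(A3). *If for some $t<1$ the set $\{\alpha\le t\}$ has a positive asymptotic density on each half-line, the chain is transient.*

Indeed, if $\theta$ is smaller than both densities, then $q_{h,\theta}(x)\le t$ for all large $|x|$. Thus, under (A1)–(A3), Theorem 1.4 contains the transience statements of the first and third kinds above.

To discuss optimality, say that an even index $\alpha$ has *logarithmic distribution* $\nu$ if the image under $\alpha$ of the measure $dx/(x\ln R)$ on $[1,R]$ converges weakly to $\nu$. From now on, "chain" means a chain satisfying (A1)–(A3).

**Theorem 1.6.** *Let $\nu$ be a probability measure with compact support in $(0,2)$ and mean $\bar\nu$.*

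1. *If $\bar\nu<1$, every chain whose index is even with logarithmic distribution $\nu$ is transient.*
2. *If $\bar\nu>1$ and the support of $\nu$ has diameter less than $1$, there is an even index with logarithmic distribution $\nu$ for which every chain is recurrent.*
3. *If $\nu((0,1))>0$, there is an even index with logarithmic distribution $\nu$ for which every chain is transient.*

So transience is forced by the mean of $\nu$, while recurrence can be forced only by the bottom of its support. In view of the step case, one might expect the maximum in (1.1) to be replaceable by the average of $\alpha(x)$ and $\alpha(-x)$. This is false.

**Theorem 1.7.** *There are smooth indices $\alpha$, with $\sup|\alpha-1|$ as small as we please, such that*
$$\lim_{R\to\infty}\frac1{\ln R}\int_1^R\frac{\alpha(x)+\alpha(-x)}2\,\frac{dx}{x}<1$$
*and every chain with index $\alpha$ is recurrent.*

**Remark 1.8.** Theorem 1.3 is analogous to the estimates of Ahlfors and Carleman in function theory [1, 4]. There too, a logarithmic integral gives a one-sided bound with no regularity assumption. The mechanism behind Theorem 1.7 is a geometric phase, familiar from the theory of stochastic pumps [17].

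We now describe the method. The logarithm and the powers used as test functions in [12] see only the extreme values of $\alpha$. We build a test function adapted to all the level sets of $\alpha$, using the fact that fractional Laplacians compose. The order is lowered in small steps by Riesz potentials. Between two steps we multiply by a factor that decays only along one level set. Each step gains the logarithmic length of that set, and these gains add up to the integral in (1.1).

The resulting function fails to be superharmonic only at points of high index lying next to many points of lower index. A second estimate shows that the chain seldom makes long jumps from such points. It is a deterministic, non-periodic counterpart of Franke's observation [3] that the smallest index prevails in a periodic medium.

Section 2 contains this second estimate. Theorem 1.4 is proved in Section 3, and Theorems 1.6 and 1.7 in Section 4. Section 5 contains complements.

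We write $\langle x\rangle=2+|x|$ and $\|\cdot\|$ for the supremum norm. The letter $C$ denotes positive constants that may change from line to line. We fix a smooth even function $\zeta:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$.

## 2. Structural properties of the model

After a dilation of the state space, which does not change $\bar\alpha$, we may assume that $y_0=1$ and that the left side in (A3) is at most $\frac12$. Since $f_x$ has integral one, $c$ is bounded, and

$$C^{-1}|y|^{-1-\alpha(x)}\le f_x(y)\le C|y|^{-1-\alpha(x)},\qquad|y|\ge1. \tag{2.1}$$

The two-step transition density is therefore bounded below on bounded sets. Hence the chain is Lebesgue irreducible and bounded sets are small, as in [12, Propositions 2.1 and 2.6].

Put $\Delta_yu(z)=u(z+y)+u(z-y)-2u(z)$ and

$$L_xu(z)=\tfrac12\int\Delta_yu(z)f_x(y)\,dy,\qquad Lu(x)=L_xu(x).$$

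By symmetry, $Lu(x)=\mathbb E_xu(X_1)-u(x)$.

Let $\Lambda^s$ be the operator with Fourier multiplier $|\xi|^s$, and let $A_s=\pi^{-1}\Gamma(1+s)\sin(\pi s/2)$. Then $\Lambda^0$ is the identity, and [8, Chapter I]

$$\Lambda^su(z)=\begin{cases}-\dfrac{A_s}2\displaystyle\int\Delta_yu(z)|y|^{-1-s}dy,&0<s<2,\\[2mm] |A_s|\displaystyle\int u(z+y)|y|^{-1-s}dy,&-1<s<0.\end{cases}$$

The function $b(x)=c(x)/A_{\alpha(x)}$ lies between two positive constants. Let $\delta>0$ satisfy $2\delta\le\delta_0$ and $3\delta\le2-\sup\alpha$. With $s=\alpha(x)$, condition (A3) gives

$$|L_xu(z)+b(x)\Lambda^su(z)|\le C\sup_{|y|\le1}|u''(z+y)|+C\int_{|y|\ge1}|\Delta_yu(z)|\,|y|^{-1-s-2\delta}dy. \tag{2.2}$$

In particular, for $r\ge1$ and $u_r=u(\cdot/r)$,

$$\big|Lu_r(x)+b(x)r^{-s}\Lambda^su(x/r)\big|\le C(\|u\|+\|u''\|)\,r^{-s-2\delta}. \tag{2.3}$$

If $u$ also vanishes outside $(-1,1)$, then (2.1), applied separately for $|z|\le2r$ and $|z|>2r$, gives

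$$|L_xu_r(z)|\le C(\|u\|+\|u''\|)\,r\,(r+|z|)^{-1-s}. \tag{2.4}$$

**Definition 2.1.** A finite Borel measure $\mu$ is *invariant in* $(-R,R)$ if $\mu(B)=\int p(x,B)\mu(dx)$ for all Borel $B\subseteq(-R,R)$. Its *flux at scale* $r$ is
$$m(r)=\int\rho_r\,d\mu,\qquad\rho_r(x)=r\,(r+|x|)^{-1-\alpha(x)}.$$

For such $\mu$ we have $\int Lu\,d\mu=0$ for every bounded Borel $u$ that vanishes outside $(-R,R)$. Note that $m(r)$ and $m(2r)$ are comparable. Let $\sigma_R=\min\{n\ge0:|X_n|\ge R\}$.

**Lemma 2.2.**

1. *If $|x|\ge R\ge1$, the measure $\mu(B)=\mathbb E_x\sum_{n<\sigma_{2R}}1_B(X_n)$ is finite and invariant in $(-R,R)$, and $m(R)\le C$.*
2. *If $\mu$ is invariant in $(-R,R)$ and $10\le r<R$, then $m(r)\le C\int_{[r/2,r]}r^{-\alpha(x)}\mu(dx)$.*
3. *If $\mu$ is invariant in $(-R,R)$, $r_0\ge1$, and $S\subseteq\{|x|<R-r_0-2\}$ is Borel, then $\int_S\mu([x-r_0,x+r_0])\,dx\le C\mu(S)$, with $C$ depending on $r_0$.*

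*Proof.* (1) From $y\in(-2R,2R)$ the chain leaves this interval in one step with probability at least $C^{-1}R^{-\alpha(y)}$. Summing over the steps before $\sigma_{2R}$ gives $\int R^{-\alpha}d\mu\le C$. So $\mu$ is finite and $m(R)\le C$. Invariance holds because neither $X_0$ nor $X_{\sigma_{2R}}$ lies in $(-R,R)$.

(2) Take a smooth $u\ge0$ supported in $[0.6,0.9]$ and equal to $1$ on $[0.7,0.8]$. Outside $[r/2,r]$ we have $Lu_r\ge C^{-1}\rho_r$ by (2.1). Inside, $Lu_r\ge-Cr^{-\alpha}$ by (2.4). Now use $\int Lu_r\,d\mu=0$.

(3) Let $J_x=[x+r_0+1,x+r_0+2]$. Invariance and (2.1) give $\mu(J_x)\ge C^{-1}\mu([x-r_0,x+r_0])$ for $x\in S$. They also give
$$\mu(S)=\int_S\int f_y(x-y)\,\mu(dy)\,dx\ge C^{-1}\int_S\mu(J_x)\,dx.\qquad\square$$

The next result says that points of index at most $t$ control the flux in their neighbourhood.

**Proposition 2.3.** *Let $t\in(0,2)\setminus\{1\}$ and $\varepsilon>0$. There are constants $r_0$ and $C$, depending only on $t$, $\varepsilon$ and the chain, with the following property. Let $0<\theta\le1$ and $4r_0/\theta\le\ell\le r/4$, and let $\mu$ be invariant in $(-3r,3r)$. Let $E\subseteq[-r/2,r/2]$ be a Borel set such that every $y\in E$ satisfies*
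$$\alpha(y)\ge t+\varepsilon,\qquad\lambda\big(\{\alpha\le t\}\cap[y-\ell,y+\ell]\big)\ge\theta\ell .$$
*Then*
$$\int_E\ell^{-\alpha(y)}\mu(dy)\le C\theta^{-1}(r/\ell)^t\,m(r).$$

*Proof.* Decrease $\delta$ so that $\delta<\min\{t/2,|t-1|\}$. For $p\in\{t,t-\delta\}$ let $k_p(z)=\operatorname{sgn}(1-p)|z|^{p-1}$. This is a positive multiple of the Riesz kernel with Fourier transform $|\xi|^{-p}$. Hence, for a constant $e_p>0$,

$$\Lambda^sk_p(z)=-e_pA_{s-p}|z|^{p-1-s},\qquad z\ne0,\quad(p-1)\vee0<s<2.$$

Define
$$\Phi_p(z)=k_p(z)\,(1-\zeta(z))\,\zeta(z/r),\qquad\Phi=\Phi_t+\Phi_{t-\delta}.$$
Then $|\Phi^{(n)}(z)|\le C\langle z\rangle^{t-1-n}$ for $n=0,1,2$. Fix $y$ and put $s=\alpha(y)$. We estimate $L_y\Phi(z)$ in four regions.

*(a) $s\ge t-\frac12$ and $4\le|z|\le r/4$.* The two cut-offs change $\Lambda^sk_p(z)$ by $O(|z|^{-1-s})$ and $O(r^{t-1-s})$ respectively. The right side of (2.2) is $O(|z|^{t-1-s-2\delta})$, as one sees by splitting the integral at $|z|/2$. Therefore

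$$L_y\Phi(z)=b(y)\sum_{p}e_pA_{s-p}|z|^{p-1-s}+O(|z|^{t-1-s-2\delta})+O(r^{t-1-s}).$$

Here $A_{s-p}/(s-p)$ lies between two positive constants. If $s\ge t$, the term with $p=t-\delta$ is at least $C^{-1}|z|^{t-1-s-\delta}$. It absorbs the first error once $|z|\ge r_0$, for a suitable $r_0\ge4$. So for $r_0\le|z|\le r/4$,

$$L_y\Phi(z)\ge\begin{cases}C^{-1}(s-t)|z|^{t-1-s}-Cr^{t-1-s},&s\ge t,\\ -C(t-s)|z|^{t-1-s}-C|z|^{t-1-s-\delta}-Cr^{t-1-s},&s<t.\end{cases}$$

In both cases the negative terms have integral $O(r^{t-s})$ over this range of $z$.

*(b) $s\ge t-\frac12$ and $|z|\le r_0$.* Here $|L_y\Phi(z)|\le C$, since $\int\langle v\rangle^{t-1}f_y(v)\,dv\le C$.

*(c) $s<t-\frac12$ and $|z|\le r/4$.* Splitting the jumps at lengths $\langle z\rangle/2$ and $2\langle z\rangle$ gives
$$|L_y\Phi(z)|\le C\langle z\rangle^{t-1-s}+C\int_{\langle z\rangle}^{2r}v^{t-2-s}dv\le C\langle z\rangle^{-1/2}r^{t-s-1/2}.$$
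The integral of this over $|z|\le r/4$ is again $O(r^{t-s})$.

*(d) $|z|\ge r/4$.* The function $\Phi\,\zeta(8\,\cdot/r)$ has $L^1$ norm $O(r^t)$ and is supported in $[-r/8,r/8]$. We apply (2.1) to it and (2.4) to the rest of $\Phi$. This gives $|L_y\Phi(z)|\le Cr^t(r+|z|)^{-1-s}$.

Now let $S=\{\alpha\le t\}\cap[-r,r]$ and $u(y)=\int_S\Phi(y-x)\,dx$. This function is bounded and supported in $[-2r,2r]$, and $Lu(y)=\int_SL_y\Phi(y-x)\,dx$. Regions (a)–(c) occur only when $|y|\le2r$, and there $r^{t-s}\le Cr^t\rho_r(y)$.

For $y\in E$, the set $\{x\in S:r_0\le|x-y|\le\ell\}$ has measure at least $\theta\ell/2$. Hence the positive term in (a) contributes at least $C^{-1}\theta\ell^{t-\alpha(y)}$. Altogether,

$$Lu(y)\ge C^{-1}\theta\,\ell^{t-\alpha(y)}1_E(y)-C\lambda\big(S\cap[y-r_0,y+r_0]\big)-Cr^t\rho_r(y).$$

Integrate against $\mu$. The left side gives $0$. By Fubini's theorem and Lemma 2.2(3), the middle term is bounded by $C\mu(S)$. Finally, $\mu(S)\le Cr^tm(r)$, because $\alpha\le t$ on $S$. $\square$

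## 3. Proof of Theorem 1.4

Fix an irrational $\varepsilon\in(0,\frac18)$. In this section constants $C$ may depend on $\varepsilon$. We need two lemmas about odd functions.

Let $U$ be smooth and odd, with $U^{(n)}(x)=O(\langle x\rangle^{\varepsilon-1})$ for each $n\ge1$. For $0\le\beta\le\varepsilon$, let $J^\beta U$ be the odd primitive of $\Lambda^{-\beta}U'$.

**Lemma 3.1.**

1. *$\Lambda^s(J^\varepsilon U)'=\Lambda^{s-\varepsilon}U'$ for $0<s<2$.*
2. *If $x^{-p}U(x)$ is nondecreasing (or nonincreasing) on $(0,\infty)$, then so is $x^{-p-\beta}J^\beta U(x)$.*
3. *If $U$ is nondecreasing, then $J^\beta U(x)\ge C^{-1}x^\beta U(x)$ for $x>0$, uniformly in $\beta$. Moreover,*
$$\sup_{x>0}x^{-2\varepsilon}J^\varepsilon U(x)\le C\sup_{x>0}x^{-\varepsilon}U(x).$$

*Proof.* The identity $\Lambda^s\Lambda^{-\varepsilon}u=\Lambda^{s-\varepsilon}u$ holds for $u\in C_c^\infty$, by the Fourier transform. Apply it to $U'\zeta(\cdot/n)$ and let $n\to\infty$. The potentials $\Lambda^{-\varepsilon}$ of the discarded part and of its first two derivatives are $O(n^{2\varepsilon-1})$ uniformly. This proves (1).

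For $\beta=0$ the remaining claims are trivial. For $\beta>0$ we have $J^\beta U(x)=|A_{-\beta}|\int_0^\infty(U(x+v)+U(x-v))v^{\beta-1}dv$. Since $U$ is odd, for $x>0$ this equals

$$|A_{-\beta}|\,x^\beta\int_0^\infty U(xz)\big(|1-z|^{\beta-1}-(1+z)^{\beta-1}\big)\,dz .$$

The kernel is positive and is $O(z^{\beta-2})$ at infinity. This gives (2) and the upper bound in (3). On $(1,2)$ the kernel is at least $\frac12(z-1)^{\beta-1}$, and $|A_{-\beta}|\ge C^{-1}\beta$. This gives the lower bound. $\square$

The next lemma rests on the same reflection positivity as the maximum principle for antisymmetric functions [6].

**Lemma 3.2.** *Let $W$ be smooth, odd, and nonnegative on $(0,\infty)$. Let $\chi$ be smooth, even, bounded, and nonincreasing on $(0,\infty)$. Suppose that $W'$ and $(\chi W)'$ are bounded. If $\chi$ is constant near $y$ and $0<\beta<2$, then*
$$\Lambda^\beta(\chi W)'(y)\ge\chi(y)\,\Lambda^\beta W'(y).$$

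*Proof.* We may take $y\ge0$. The odd function $Y=(\chi-\chi(y))W$ vanishes near $\pm y$. Put $H(z)=|y-z|^{-1-\beta}+(y+z)^{-1-\beta}$. The difference of the two sides is

$$\Lambda^\beta Y'(y)=-A_\beta\int_0^\infty Y'(z)H(z)\,dz=A_\beta\int_0^\infty Y(z)H'(z)\,dz .$$

On $(0,y)$ both $Y$ and $H'$ are nonnegative. On $(y,\infty)$ both are nonpositive. $\square$

*Proof of Theorem 1.4.* There are four steps. Let $t_k=k\varepsilon$, and let $N$ be the least integer with $t_N\ge\sup\alpha$. We use parameters $K\ge8$, $\theta\in(0,1)$, $h\in(0,\frac14)$ and $r\ge10$. The constants $C$ depend on none of these, and the constants $C_K$ depend, among them, only on $K$.

**Step 1. The test function.** Put $a(x)=a_{h,\theta}(rx)$ and

$$M=\exp\int_1^Ka(x)\frac{dx}x,\qquad D_k=\{x\in[2,K]:a(x)\le t_k\},\qquad D_k^h=\{y:\operatorname{dist}(|y|,D_k)\le3h\}.$$

For $0\le k<N$, let $g_k$ be the indicator of the $h$-neighbourhood of $D_k\cup[K+1,\infty)$, mollified at scale $h$. Then $0\le g_k\le1$ and $g_k^{(n)}=O(h^{-n})$. Moreover, $g_k=1$ on $D_k\cup[K+1,\infty)$, and $g_k=0$ at distance at least $2h$ from this set. Define

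$$\chi_k(x)=\exp\Big(-\varepsilon\int_0^{|x|}g_k(v)\frac{dv}v\Big).$$

Then $\chi_k=1$ on $[-1,1]$, and $\chi_k$ is constant near every $y\in[-K,K]\setminus D_k^h$. On $(0,\infty)$, the function $\chi_k$ is nonincreasing, while $x^\varepsilon\chi_k(x)$ is nondecreasing and is constant beyond $K+1$. Since $\varepsilon\cdot\#\{k\ge0:t_k<a(x)\}\le a(x)+\varepsilon$,

$$\prod_{k<N}\sup_{x>0}x^\varepsilon\chi_k(x)\le C\exp\Big(\varepsilon\sum_{k<N}\int_1^K1_{\{a>t_k\}}\frac{dx}x\Big)\le CK^\varepsilon M. \tag{3.1}$$

Starting from $W_N(x)=x(1+x^2)^{\varepsilon-1/2}$, define for $k=N-1,\dots,0$

$$U_k=\chi_kW_{k+1},\qquad W_k=J^\varepsilon U_k,$$

and put $\phi=W_0'$.

We have $|\chi_k|\le C_K\langle x\rangle^{-\varepsilon}$ and $|\chi_k^{(n+1)}|\le C_Kh^{-n}\langle x\rangle^{-\varepsilon-1}$. Also $\Lambda^{-\varepsilon}\langle\cdot\rangle^{\varepsilon-1}\le C\langle\cdot\rangle^{2\varepsilon-1}$. By descending induction and the Leibniz rule, $U_k$ and $W_k$ are smooth and odd, and for each fixed $n\ge0$,

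$$|U_k^{(n+1)}(x)|\le C_Kh^{-n}\langle x\rangle^{\varepsilon-1},\qquad|W_k^{(n+1)}(x)|\le C_Kh^{-n}\langle x\rangle^{2\varepsilon-1}. \tag{3.2}$$

On $(0,\infty)$, the function $x^{-2\varepsilon}W_N$ is nondecreasing and at most $1$, and $W_N/x$ is nonincreasing. Lemma 3.1(2) and descending induction give, on $(0,\infty)$:

- $x^{-\varepsilon}U_k$ and $x^{-2\varepsilon}W_k$ are positive and nondecreasing;
- $x^{-1-(N-k)\varepsilon}W_k$ is nonincreasing.

Since $1+N\varepsilon<4$, it follows that $0<\phi(x)\le4W_0(x)/x$ for $x>0$. By Lemma 3.1(3) and (3.1),

$$\int_0^x\phi\le CK^\varepsilon Mx^{2\varepsilon},\qquad0<\phi(x)\le CK^\varepsilon Mx^{2\varepsilon-1}\qquad(x>0). \tag{3.3}$$

**Step 2. Superharmonicity.** We claim that for $|y|\le K$ and $0<s\le\sup\alpha$,

$$\Lambda^s\phi(y)\ge C^{-1}1_{[1/2,1]}(y)-C_K\sum_{k:\,t_{k+1}<s}h^{t_{k+1}-s}\,1_{D_k^h}(y). \tag{3.4}$$

Choose $j$ with $t_j<s\le t_{j+1}$. For $k<j$, put $\beta=s-t_{k+1}\in(0,2)$. If $y\notin D_k^h$, Lemmas 3.1(1) and 3.2 give

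$$\Lambda^{s-t_k}W_k'(y)=\Lambda^\beta U_k'(y)\ge\chi_k(y)\,\Lambda^{s-t_{k+1}}W_{k+1}'(y).$$

If $y\in D_k^h$, the same inequality holds with an error $C_Kh^{-\beta}$. This follows from (3.2) and the bound
$$|\Lambda^\beta u|\le C\big(h^{-\beta}\|u\|+h^{2-\beta}\|u''\|\big),$$
which is uniform in $\beta$ because $A_\beta\le C\beta(2-\beta)$.

Apply these inequalities for $k=0,\dots,j-1$, using $0<\chi_k\le1$. Apart from the errors displayed in (3.4), we obtain the lower bound

$$\Big(\prod_{k<j}\chi_k(y)\Big)\Lambda^{s-t_j}W_j'(y)=\Big(\prod_{k<j}\chi_k(y)\Big)\,(J^\beta U_j)'(y),\qquad\beta=t_{j+1}-s\in[0,\varepsilon).$$

By Lemma 3.1(2), $x^{-\varepsilon-\beta}J^\beta U_j$ is nondecreasing on $(0,\infty)$. Hence $(J^\beta U_j)'(y)\ge\varepsilon J^\beta U_j(|y|)/|y|\ge0$, and nonnegativity extends to $y=0$ by continuity. On $[\frac12,1]$ every $\chi_k$ equals $1$, so repeated use of Lemma 3.1(3) gives $J^\beta U_j\ge C^{-1}W_N(\frac12)$ there. This proves (3.4).

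**Step 3. Growth of the flux.** We show that there is a constant $C_1=C_1(\varepsilon)$ with the following property. If $h\le h_0(K,\theta)$, $r\ge r_1(K,\theta,h)$, and $\mu$ is invariant in $(-6Kr,6Kr)$, then

$$m(r)\le C_1Q\,m(Kr),\qquad Q=K^{3\varepsilon-1}M=K^{3\varepsilon}\exp\int_r^{Kr}\big(a_{h,\theta}(x)-1\big)\frac{dx}x. \tag{3.5}$$

We first truncate $\phi$. By (3.3), we can choose $\psi=CQ\,\zeta(\cdot/K)$ so that $\psi\ge\phi$ for $K/4\le|y|\le K/2$. Let $\tilde\phi=\phi$ for $|y|\le K/2$, and $\tilde\phi=\phi\wedge\psi$ elsewhere. Then $\tilde\phi$ vanishes outside $(-K,K)$, and

$$\tilde\phi\le\phi,\qquad\tilde\phi\le\psi+\phi\,1_{[-K/4,K/4]}.$$

Put $u=\tilde\phi(\cdot/r)$, and let $x=ry$. There are two cases.

- If $\tilde\phi(y)=\phi(y)$, then $|y|<K$ and $Lu(x)\le L\phi_r(x)$. We estimate the right side by (2.3), (3.2) and (3.4).
- Otherwise $|y|>K/2$ and $\tilde\phi(y)=\psi(y)$. Then (2.4), (2.1) and (3.3) give
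$$Lu(x)\le L\psi_r(x)+\int_{|z|\le Kr/4}\phi(z/r)f_x(z-x)\,dz\le CQ\rho_{Kr}(x).$$

Let $E_k=\{x:|x|\le Kr,\ x/r\in D_k^h,\ \alpha(x)>t_{k+1}\}$. The two cases combine to give, for all $x$,

$$Lu(x)\le-C^{-1}r^{-\alpha(x)}1_{[r/2,r]}(x)+\big(CQ+C_Kh^{-2}r^{-2\delta}\big)\rho_{Kr}(x)+C_K\sum_{k<N}h^{t_{k+1}}(hr)^{-\alpha(x)}1_{E_k}(x). \tag{3.6}$$

The set $E_0$ is empty. Let $1\le k<N$ and $x\in E_k$. There is $v\in D_k$ such that $x'=\operatorname{sgn}(x)\,rv$ is within $3hr$ of $x$. By the definition of $a_{h,\theta}$, we have $q_{h,\theta}(x')\le t_k$. So $\{\alpha\le t_k\}$ has measure at least $4\theta hr$ in $[x'-hrv,\,x'+hrv]$. This interval lies in $[x-\ell,x+\ell]$, where $\ell=2Khr$.

Since $\varepsilon$ is irrational, $t_k\neq1$. For large $r$ we may therefore apply Proposition 2.3 with $(t,r,\theta)$ replaced by $(t_k,\,2Kr,\,2\theta/K)$. It yields

$$h^{t_{k+1}}\int_{E_k}(hr)^{-\alpha(x)}\mu(dx)\le C_K\theta^{-1}h^{t_{k+1}-t_k}m(2Kr)\le C_K\theta^{-1}h^\varepsilon\,m(Kr).$$

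Integrate (3.6) against $\mu$, and use $\int Lu\,d\mu=0$ and Lemma 2.2(2). This gives

$$m(r)\le\big(CQ+C_K\theta^{-1}h^\varepsilon+C_Kh^{-2}r^{-2\delta}\big)\,m(Kr).$$

Since $Q\ge1/K$, we obtain (3.5) by taking first $h$ small and then $r$ large.

**Step 4. Conclusion.** We may assume $0<\eta<1-\bar\alpha$. Take $\varepsilon<\eta/8$, and then $K$ with $C_1\le K^\varepsilon$. By the definition of $\bar\alpha$, we can choose $\theta$ and $h\le h_0(K,\theta)$ so that

$$\int_1^Ra_{h,\theta}(x)\frac{dx}x\le\Big(\bar\alpha+\frac\eta2\Big)\ln R+C,\qquad R\ge1.$$

From now on, constants may depend on all these choices and on $B$.

Let $|x|\ge R\ge1$, and let $\mu$ be the measure of Lemma 2.2(1). Apply (3.5) with $r=r_1,Kr_1,K^2r_1,\dots$ for as long as $6Kr\le R$. The last scale reached is comparable to $R$, and $m(R)\le C$. Therefore

$$\mathbb E_x\sum_{n<\sigma_{2R}}1_B(X_n)\le Cm(r_1)\le CR^{4\varepsilon}\exp\int_1^R\big(a_{h,\theta}(v)-1\big)\frac{dv}v\le CR^{\bar\alpha-1+\eta}.$$

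For $|x|\ge1$, split the path at the times $\sigma_{2^j|x|}$, $j\ge0$, which increase to infinity. The strong Markov property gives

$$\sum_np^n(x,B)\le C\sum_{j\ge0}(2^j|x|)^{\bar\alpha-1+\eta}\le C|x|^{\bar\alpha-1+\eta}.$$

For $|x|<1$, add $\mathbb E_x\sigma_1$, which is bounded by (2.1). So the bound holds for all $x$, and the chain is transient. $\square$

## 4. Proofs of Theorems 1.6 and 1.7

Both recurrent examples come from one family of Lyapunov functions. Let $\gamma$ and $d$ be real $2\pi$-periodic trigonometric polynomials, and suppose that the mean $\bar\gamma$ of $\gamma$ lies in $(0,1)$. For $0<\omega\le1$ define

$$\Omega(w)=\frac1\omega\int_0^{\omega w}\gamma(v)\,dv-\frac{i\pi}2d(\omega w),\qquad F(\xi)=e^{\Omega(-\ln\xi)},$$

$$V(x)=\operatorname{Re}\int_0^\infty(1-e^{ix\xi})F(\xi)\frac{d\xi}\xi .$$

The function $F$ is analytic in $|\arg\xi|\le\pi/2$. There $|F(\xi)|$ is comparable to $|\xi|^{-\bar\gamma}$, with constants depending on $\omega$. Hence $V$ is continuous, and

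$$V(e^{2\pi/\omega}x)=e^{2\pi\bar\gamma/\omega}V(x). \tag{4.1}$$

Let $\Psi=\Gamma'/\Gamma$ be the digamma function.

**Lemma 4.1.** *The function $V$ is smooth away from $0$. For $x=\pm e^u$ and $\max\gamma<s<2$,*
$$\Lambda^sV(x)=-\Gamma(s-\gamma)\,(1+O(\omega))\,|F(1/|x|)|\,|x|^{-s}\cos\frac{\pi\vartheta}2,$$
$$\vartheta=s-\gamma\mp d+\omega\,\Psi(s-\gamma)\,(\gamma'\pm d')+O(\omega^2). \tag{4.2}$$
*Here $\gamma$, $d$ and their derivatives are evaluated at $\omega u$. The error terms are uniform in $u$ and $s$. They depend only on the degrees and norms of $\gamma$ and $d$, and on a lower bound for $s-\max\gamma$.*

*Proof.* Put $H(z)=\int_0^\infty(1-e^{iz\xi})F(\xi)\,d\xi/\xi$ for $\operatorname{Im}z\ge0$, so that $|H(z)|\le C|z|^{\bar\gamma}$. For $\operatorname{Im}z>0$ we have $H'(z)=-i\int_0^\infty e^{iz\xi}F(\xi)\,d\xi$. Rotating the ray of integration to $\arg\xi=\pm\pi/2$ continues $H$ analytically to $\pm\operatorname{Re}z>0$.

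So $V$ is smooth away from $0$. Moreover, since $s>\bar\gamma$, the value $\Lambda^sV(x)$ is the limit as $y\downarrow0$ of

$$\Lambda^s\big[\operatorname{Re}H(\cdot+iy)\big](x)=-\operatorname{Re}\int_0^\infty e^{i(x+iy)\xi}\,\xi^{s-1}F(\xi)\,d\xi .$$

Rotate the ray in the same way, let $y\downarrow0$, and substitute $\xi=\pm i\tau e^{-u}$. With $l=\ln\tau\pm i\pi/2$, this gives

$$\Lambda^sV(x)=-|x|^{-s}\operatorname{Re}\int_0^\infty e^{-\tau}\,e^{sl+\Omega(u-l)}\,\frac{d\tau}\tau .$$

Taylor's formula gives

$$\Omega(u-l)-\Omega(u)=-\gamma l+\omega\Big(\frac12\gamma'l^2+\frac{i\pi}2d'l\Big)+O\big(\omega^2(1+|l|)^3\big).$$

Since $\operatorname{Re}\Omega'(w)=\gamma(\omega w)$ for real $w$, we also have
$$\big|e^{sl+\Omega(u-l)-\Omega(u)}\big|\le C\big(\tau^{s-\max\gamma}+\tau^{s-\min\gamma}\big).$$
We may therefore expand the exponential under the integral sign. With $z=s-\gamma$, the integral equals

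$$e^{\Omega(u)}\,\Gamma(z)\,e^{\pm i\pi z/2}\Big(1+\omega\,\mathbb E\Big[\frac12\gamma'l^2+\frac{i\pi}2d'l\Big]+O(\omega^2)\Big),$$

where $\tau$ now has the gamma distribution of shape $z$. Since $\mathbb E\ln\tau=\Psi(z)$, the expectation has imaginary part $\frac\pi2\Psi(z)(\pm\gamma'+d')$. Also $\arg e^{\Omega(u)}=-\pi d/2$. So the integral has argument $\pm\pi\vartheta/2$ and the stated modulus. $\square$

**Lemma 4.2.** *Let $\omega$ be small, and suppose that $V>0$ away from $0$ and $\inf\alpha>\max\gamma$. If the values of $\vartheta$ at $s=\alpha(x)$, $|x|\ge1$, stay in a compact subset of $(1,3)$, then every chain with index $\alpha$ is recurrent.*

*Proof.* By (4.1), $V(x)$ is comparable to $|x|^{\bar\gamma}$, and $|V''(x)|\le C|x|^{\bar\gamma-2}$. By Lemma 4.1, $\Lambda^{\alpha(x)}V(x)\ge C^{-1}|x|^{\bar\gamma-\alpha(x)}$ for large $|x|$. These properties survive the dilation made in Section 2. Now (2.2) gives

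$$LV(x)\le-C^{-1}|x|^{\bar\gamma-\alpha(x)}+C|x|^{\bar\gamma-\alpha(x)-2\delta}\le0$$

for large $|x|$. An irreducible chain is recurrent if some nonnegative function with petite sublevel sets satisfies $LV\le0$ outside a petite set [10, Theorem 8.4.3]. Here the sublevel sets of $V$ are bounded, hence petite. $\square$

*Proof of Theorem 1.6.* Part (1) follows from Theorem 1.3.

Let $[s_0,s_1]$ be the convex hull of the support of $\nu$. Let $a:\mathbb R\to[s_0,s_1]$ be even, $2\pi$-periodic and monotone on $[0,\pi]$, with distribution $\nu$ over a period. Part (3) follows from Corollary 1.5 with $\alpha=a$.

For part (2), note that $a$ is Riemann integrable. So for small $\eta\in(0,\frac14)$ there is a trigonometric polynomial $\gamma$ with

$$s_0-1-3\eta\le\gamma\le a-1-\eta,\qquad\bar\gamma>0.$$

Then $\max\gamma<s_1-1<s_0$. Take $d=0$, so that $F>0$ on $(0,\infty)$ and $V>0$ away from $0$.

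Put $\alpha(x)=a(\omega\ln|x|)$ for $x\neq0$, and $\alpha(0)=s_0$. This index has logarithmic distribution $\nu$. By (4.2), $\vartheta=a-\gamma+O(\omega)$, and $1+\eta\le a-\gamma\le2+3\eta$. So Lemma 4.2 applies when $\omega$ is small. $\square$

*Proof of Theorem 1.7.* Write $[g]$ for the mean of a periodic function $g$. For small $\kappa>0$ let

$$d(v)=\kappa(2+\cos v),\qquad G(z)=\Psi(1+z)+\Psi(1-z),\qquad\beta=-\kappa\,[G(d)\cos v].$$

Since $\Psi'$ is strictly decreasing, $G$ is strictly decreasing on $(0,1)$. Hence $\beta>0$. Put $\eta=\beta/8$ and $\gamma(v)=\omega\eta-\kappa\sin v$, so that $\bar\gamma=\omega\eta>0$.

We first check that $V>0$. For small $\kappa$ and all $\omega\le1$ we have $|\gamma|\le\frac12$. So, for $\xi,\xi_0>0$, the ratio $|F(\xi)|/|F(\xi_0)|$ and its reciprocal are at most $(\xi/\xi_0\vee\xi_0/\xi)^{1/2}$. Moreover,
$$\operatorname{Re}F\ge\tfrac12|F|,\qquad|\operatorname{Im}F|+|\xi\operatorname{Im}F'|\le C\kappa|F|.$$
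Take $\xi_0=1/|x|$ and write

$$V(x)=\int_0^\infty(1-\cos x\xi)\operatorname{Re}F\,\frac{d\xi}\xi+\int_0^\infty\sin(x\xi)\operatorname{Im}F\,\frac{d\xi}\xi .$$

The first integral is at least $C^{-1}|F(\xi_0)|$. The second is at most $C\kappa|F(\xi_0)|$ in absolute value: use $|\sin x\xi|\le\xi/\xi_0$ on $(0,\xi_0)$, and integrate by parts on $(\xi_0,\infty)$. These constants are absolute, so $V>0$ away from $0$ when $\kappa$ is small. Fix such a $\kappa$.

Now define

$$\alpha_\pm=1+\gamma\pm d-\omega\,\Psi(1\pm d)(\gamma'\pm d')+\omega\eta,\qquad\alpha(\pm e^u)=\alpha_\pm(\omega u)\quad(u\ge0),$$

and extend $\alpha$ smoothly to $(-1,1)$. For small $\omega$ this can be done with $|\alpha-1|\le5\kappa$. By (4.2), $\vartheta=1+\omega\eta+O(\omega^2)$. So for small $\omega$, Lemma 4.2 shows that every chain with this index is recurrent.

The limit in the theorem equals $\frac12[\alpha_++\alpha_-]$. The terms $\Psi(1\pm d)\,d'$ are derivatives of periodic functions and have mean zero. Also $[G(d)\gamma']=\beta$. Hence

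$$\tfrac12[\alpha_++\alpha_-]=1+2\omega\eta-\frac{\omega\beta}2=1-\frac{\omega\beta}4<1.\qquad\square$$

## 5. Some remarks

**(i) Theorem 1.4 implies Theorem 1.3.** Put $\alpha^*(x)=\alpha(x)\vee\alpha(-x)$. If $t<a_{h,\theta}(r)$, then $\alpha^*>t$ on a fraction at least $1-\theta$ of the interval $[r-hr,r+hr]$. So $(1-\theta)a_{h,\theta}(r)$ is at most the average of $\alpha^*$ over that interval. Since $\int_{x/(1+h)}^{x/(1-h)}r^{-2}dr=2h/x$, Fubini's theorem gives

$$(1-\theta)\int_1^Ra_{h,\theta}(r)\frac{dr}r\le\int_{1-h}^{(1+h)R}\alpha^*(x)\frac{dx}x .$$

Divide by $\ln R$, and let $R\to\infty$ and then $\theta\to0$. This shows that $\bar\alpha$ is at most the left side of (1.1).

**(ii) Stable jumps.** Let $\alpha$ be any Borel function bounded away from $0$ and $2$, and let $f_x$ have characteristic function $e^{-|\xi|^{\alpha(x)}}$. With $s=\alpha(x)$ and $y>0$,
$$f_x(y)=\frac1\pi\operatorname{Re}\int_0^\infty e^{iy\xi-\xi^s}d\xi .$$
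Rotate the ray to $\arg\xi=\pi/4$, where $|e^{-\xi^s}-1+\xi^s|\le|\xi|^{2s}$. This gives $f_x(y)=A_sy^{-1-s}+O(y^{-1-2s})$, uniformly in $x$. So (A1)–(A3) hold, with $\delta_0=\inf\alpha$.

**(iii) What is not proved.** Condition (1.1) is sufficient but not necessary, and Theorem 1.6 shows that the logarithmic distribution alone does not determine the type. We do not treat the borderline case $\bar\nu=1$. We also do not know the optimal threshold when the support of $\nu$ has diameter at least $1$. Finally, Theorem 1.4 does not contain the step criterion $\alpha_++\alpha_-<2$, and by Theorem 1.7 the natural common generalization of the two is false.
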